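\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Defin}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rk}{Remark}[section]
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\underline{#1}: }{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ys}{y^{\star}}
\newcommand{\ms}{m^{\star}}
\newcommand{\vs}{v^{\star}}
\newcommand{\fs}{f^{\star}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\wto}{\rightharpoonup}

\title{Existence and loss of mass for a kinetic model of coagulation-fragmentation}
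\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We prove that the kinetic coagulation-fragmentation equation has a global solution in the sense of distributions for every initial density with finite number of particles, mass and energy. The coagulation kernel is subject only to a growth condition: no monotonicity or structure assumption, no $L^p$ bound and no renormalization are needed. The fragmentation kernel satisfies a growth condition and one further condition, much weaker than the comparison between the kernels required by Broizat \cite{Br}. Weak compactness in $L^1$ is deduced from the bound on the number of mergers. We also show that mass need not be conserved. For hard spheres, and for the kernels $m^{\alpha}+{\ms}^{\alpha}$ with $1/2<\alpha<1$, rotation invariant solutions with smooth compactly supported data can lose almost all their mass in finite time.

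\section{Introduction}

The particles of a spray or of a dust cloud travel, merge when they meet, and break up. In a kinetic description their density depends on position and momentum as well as on mass. The coagulation operator is then quadratic and local in space, while the conservation laws give only $L^1$ bounds. Global existence has so far been obtained by restricting the shape of the kernels so that a stronger norm is propagated. We show that the physical bounds are enough, and then examine whether the solutions keep their mass.

\subsection{The homogeneous model}

When the density depends only on time and mass, the theory is well developed; see \cite{BLL}. Weak solutions are constructed under bounds on the size of the kernels, a typical requirement on the coagulation kernel being $A(m,\ms)=o(\ms)$ for bounded $m$. Some growth restriction is necessary, since the discrete equation has no nontrivial solution for $A=m^{\alpha}+{\ms}^{\alpha}$ with $\alpha>1$ \cite{CdC}. Mass is conserved when $A\leq C(1+m+\ms)$ \cite{DS}. For pure coagulation with $A\geq(m\ms)^{\lambda/2}$ and $\lambda>1$, part of it escapes to infinite size in finite time \cite{EMP}. This is called gelation.

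\subsection{Models with a space variable}

For discrete masses and spatial diffusion, Lauren\c{c}ot and Mischler \cite{LM1} obtained global $L^1$ solutions under growth conditions alone, by an induction on the size. This induction is not available for continuous masses. There, global existence was proved under a detailed balance or a monotonicity condition \cite{LM2}, the latter being relaxed in \cite{MRR} to
\begin{equation}\label{structure}
A(y,\ys)\leq A(y,y+\ys)+A(\ys,y+\ys),
\end{equation}
where $y$ denotes the state of a particle. Other global results concern small data \cite{AW}, or kernels controlled by the diffusivity, through the explicit form of the heat kernel \cite{No}. For discrete diffusive models, mass conservation is known for large classes of sublinear kernels \cite{CDF}, and for linear ones in dimension at most two \cite{Bo}. For transport by sedimentation, mass-conserving solutions exist for a short time \cite{CNV}.

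For the kinetic model, Escobedo, Lauren\c{c}ot and Mischler \cite{ELM} treated pure coagulation under \eqref{structure}, which makes $L^p$ norms decrease. More general coalescence operators are considered in \cite{JK}, with stronger restrictions on the data, and pure fragmentation is studied in \cite{JS}. The closest work to ours is that of Broizat \cite{Br}, who combined the two mechanisms. He constructed renormalized solutions for data in some $L^s$, $s>1$, with a finite second moment in space. Besides growth and local boundedness conditions, he assumed \eqref{structure}, a truncation forbidding small fragments, and a comparison between the two kernels. He also pointed out that mass conservation is open for the kinetic model, even without fragmentation.

\subsection{The kinetic model, the results and the plan of the paper}

We use the model of \cite{Br}. A particle is described by its mass, momentum and internal energy,
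$$y=(m,p,e)\in Y:=(0,\infty)\times\R^3\times(0,\infty),$$
and we set
$$v:=\frac pm,\qquad \E:=e+\frac{|p|^2}{2m},\qquad w:=m+\E,\qquad Z_R:=\{y\in Y:\ w\leq R\}.$$
The map $y\mapsto(m,p,\E)$ preserves Lebesgue measure and sends $Y$ onto a convex cone. The merger of $y$ and $\ys$ is the particle $y'=y+\ys$ obtained by adding the coordinates $(m,p,\E)$. In that case we write $y<y'$ and $\ys=y'-y$. Since $|p|\leq w$, the set $Z_R$ is bounded. Since $w$ is additive,
\begin{equation}\label{hereditary}
y+\ys\in Z_R\quad\Longrightarrow\quad y\in Z_R\ \mbox{ and }\ \ys\in Z_R.
\end{equation}
We write $g$, $g^{\star}$, $g'$ for the values of a function at $y$, $\ys$, $y'$, and call $g$ subadditive if $g'\leq g+g^{\star}$. We also write $\av g:=\iint_{\R^3\times Y}g\,dx\,dy$ and $a\wedge b:=\min(a,b)$.

The density $f(t,x,y)\geq0$ solves
\begin{equation}\label{ECF}
\Tr f:=\partial_tf+v\cdot\nabla_xf=Q_c^+(f,f)-Q_c^-(f,f)+Q_f^+(f)-Q_f^-(f),
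\end{equation}
where
\begin{align*}
Q_c^+(f,f)(y)&=\frac12\int_{\ys<y}A(\ys,y-\ys)f(\ys)f(y-\ys)\,d\ys,\\
Q_c^-(f,f)(y)&=f(y)\,Lf(y),\qquad Lf(y)=\int_YA(y,\ys)f(\ys)\,d\ys,\\
Q_f^+(f)(y)&=\int_YB(y',y)f(y')\,dy',\\
Q_f^-(f)(y)&=\frac12B_1(y)f(y),\qquad B_1(y')=\int_YB(y',y)\,dy.
\end{align*}
The kernels are measurable and nonnegative, $B(y',y)$ vanishes unless $y<y'$, and
\begin{equation}\label{sym}
A(y,\ys)=A(\ys,y),\qquad B(y',y)=B(y',y'-y).
\end{equation}

To include singular kernels, we measure growth with a subadditive measurable weight $W:Y\to[1,\infty)$ such that $W\geq W_0:=\max(1,w)$. The main case is $W=W_0$. For $h\geq0$ we write $h\prec W$ if for every $\eps>0$ there is $C_\eps$ such that $h\leq C_\eps+\eps W$ a.e. Our growth condition is that, for all $R>0$,
\begin{equation}\label{growth}
a_R:=\int_{Z_R}A(y,\cdot)\,dy\prec W,\qquad b_R:=\int_{Z_R}B(\cdot,y)\,dy\prec W.
\end{equation}
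The weight has to be compatible with fragmentation:
\begin{equation}\label{weight}
\int_YB(y',y)\big(W(y)+W(y'-y)-W(y')\big)\,dy\leq C_0W(y').
\end{equation}

\begin{Rk}\label{rkW}
For $W=W_0$, condition \eqref{weight} follows from \eqref{sym} and \eqref{growth}. Indeed $w\leq W_0\leq w+\one_{Z_1}$, so its left side is at most $2b_1(y')$.
\end{Rk}

The last assumption concerns only the break-ups which produce a very light fragment, or which are much faster than the corresponding coagulation. Their rate is
$$\beta_N(y'):=\int_YB(y',y)\,\one_{\{m\leq1/N\ \mathrm{or}\ B(y',y)>NA(y,y')\}}\,dy,\qquad N=1,2,\dots$$
We assume that there is a constant $C_1>0$ such that
\begin{equation}\label{log}
\forall S>0,\quad\exists N,\qquad\beta_N\leq C_1(1+\log W)\quad\mbox{a.e. on }\{W\leq S\}.
\end{equation}

\begin{Rk}\label{rkcases}
Condition \eqref{log} holds in each of the following cases.

(a) The kernel $A$ is arbitrary and $B_1\leq C(1+\log W)$. This includes $B=0$.

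(b) The kernel $B$ is bounded on each $Z_R^2$, and for all $R,\eta>0$ there is $c>0$ such that $A(y,y')\geq c\min(1,|v-v'|)$ when $y,y'\in Z_R$ and $m,m'\geq\eta$. Indeed, for $y'\in Z_R$ and $N$ large, $\beta_N(y')$ is an integral over a subset of $Z_R\cap\{m\leq\eta\mbox{ or }|v-v'|\leq C_{R,\eta}/N\}$. Hence $\beta_N\to0$ uniformly on $Z_R$. In this case only \eqref{growth} and \eqref{weight} restrict the growth of $B$.

(c) The functions $A$ and $B_1$ are bounded on each $Z_R^2$ and $Z_R$ respectively, and the comparison of \cite{Br} holds for some $s>1$ and $\delta>0$:
\begin{equation}\label{comparison}
\int_{y<y'}\frac{B(y',y)^s}{A(y,y')^{s-1}}\,dy\leq1+w(y')+\frac12B_1(y')^{\delta}.
\end{equation}
Indeed, for $y'\in Z_R$ we then have $\int B\one_{\{B>NA\}}dy\leq C_RN^{1-s}$ and $\int B^sdy\leq C_R$. By H\"older's inequality, $\beta_N\to0$ uniformly on $Z_R$.
\end{Rk}

Our main result is the following. Weak solutions are defined in Section \ref{notion}.

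\begin{Th}\label{existence}
Let $A$ and $B$ satisfy \eqref{sym}--\eqref{log}, and let $f^0\geq0$ satisfy $\av{Wf^0}<\infty$. Then \eqref{ECF} has a weak solution $f\in C([0,\infty),L^1(\R^3\times Y))$ with $f(0)=f^0$. In particular, each of the four reaction terms belongs to $L^1((0,T)\times\R^3\times Z_R)$ for all $T,R>0$. For all $t\geq0$,
\begin{equation}\label{bounds}
\av{Wf(t)}\leq e^{C_0t/2}\av{Wf^0},\qquad\av{mf(t)}\leq\av{mf^0},\qquad\av{\E f(t)}\leq\av{\E f^0}.
\end{equation}
If $A$, $B$, $W$ and $f^0$ are invariant under simultaneous rotations of positions and momenta, then $f$ can be chosen invariant too.
\end{Th}

The growth and local boundedness conditions of \cite{Br} imply \eqref{growth} with $W=W_0$, because $|y|\leq2w$. By Remarks \ref{rkW} and \ref{rkcases}(c), Theorem \ref{existence} therefore contains the existence statement of \cite[Theorem 1.1]{Br}. It removes the structure assumption \eqref{structure}, the truncation of $B$, the $L^s$ bound and the moment in $x$. It replaces \eqref{comparison} by \eqref{log}, and it gives solutions of the equation itself rather than of its renormalized form.

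It also applies to three physical kernels which \cite{Br} had to exclude. We list each one with an auxiliary function $V$:
\begin{align}
A&=(m^{1/3}+{\ms}^{1/3})(m^{-1/3}+{\ms}^{-1/3}),&V&=m^{-1/3},\label{brown}\\
A&=(m^{\alpha}+{\ms}^{\alpha})^2|v-\vs|,\quad0\leq\alpha<\tfrac12,&V&=|v|,\label{hard}\\
A&=\Big(\frac1m+\frac1{\ms}\Big)^{\alpha}|v-\vs|^{\gamma},\quad0\leq\alpha\leq1,\ -3<\gamma\leq0,&V&=m^{-\alpha}.\label{stellar}
\end{align}
Hard spheres correspond to \eqref{hard} with $\alpha=1/3$.

\begin{Cor}\label{physical}
The kernels \eqref{brown}--\eqref{stellar} satisfy $a_R\prec W_0+m^{-2}$, so Theorem \ref{existence} applies to them with every $B$ which is admissible for this weight. When $B=0$, a global weak solution exists as soon as $\av{(1+w+V)f^0}<\infty$.
\end{Cor}

One would like equality for the mass in \eqref{bounds}, at least when $A$ grows sublinearly. Our second theorem shows that this fails.

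\begin{Th}\label{gelation}
Let $B=0$ and $A(y,\ys)=\mathcal A(m,\ms,|v-\vs|)$, where $\mathcal A$ is symmetric in the masses and nondecreasing in its last variable. Assume that, for some $\kappa>0$ and $\lambda>1/2$,
\begin{equation}\label{lower}
\mathcal A(m,\ms,u)\geq\kappa\,m^{\lambda}u\qquad\mbox{for }1\leq m\leq\ms\leq2m,\quad0\leq u\leq2.
\end{equation}
Let $0<\eps\leq1$, and let $f$ be a rotation invariant weak solution whose initial datum has mass $\mu=\av{mf^0}$ and vanishes outside the set
\begin{equation}\label{data}
\Big\{1\leq m\leq2,\quad0<|x|\leq1,\quad|v|\leq1,\quad\Big|v+\frac x{|x|}\Big|\leq\eps\Big\}.
\end{equation}
Then, with $C$ depending only on $\kappa$ and $\lambda$,
$$\av{mf(t)}\leq C\big(\mu+\sqrt\mu\,\big)\,\eps^{2/5}\qquad\mbox{for all }t\geq2.$$
\end{Th}

The set \eqref{data} is rotation invariant and has nonempty interior. It thus carries smooth, compactly supported, invariant data of any mass $\mu>0$. Theorems \ref{existence} and \ref{gelation} both apply to hard spheres, and to $A=m^{\alpha}+{\ms}^{\alpha}$ with $1/2<\alpha<1$. The latter kernels satisfy all the hypotheses of \cite{Br}. Taking $\eps$ small, we obtain solutions which keep an arbitrarily small fraction of their mass, so the question raised in \cite{Br} has a negative answer. On $\{|v|,|\vs|\leq1\}$ these kernels are bounded by $C(1+m+\ms)$: the loss is caused by spatial focusing.

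Some questions remain. The logarithm in \eqref{log} cannot be replaced by a higher power of it in our stability theorem (Proposition \ref{sharp}), but we do not know whether existence itself can fail without \eqref{log}. Theorem \ref{gelation} says nothing about $\lambda\leq1/2$. As uniqueness is not known, it also says nothing about solutions which might break the symmetry of their data.

Let us describe the idea behind Theorem \ref{existence}. Call a particle concentrated if $f$ is very large at its location in phase space. Two particles which are not concentrated rarely produce a much more concentrated one. Every other merger creates one particle and destroys at least one concentrated particle. So coagulation cannot increase the number of concentrated particles, up to an error due to the change of threshold. This error vanishes for large thresholds because the number of mergers is finite. The control of gain terms by loss terms is in the spirit of \cite{LM1}; the comparison of two thresholds takes the place of the induction on the size.

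Section \ref{apriori} contains the \textit{a priori} estimates, and Section \ref{stab} the stability theorem. Theorem \ref{existence} and Corollary \ref{physical} are proved in Section \ref{construction}, and Theorem \ref{gelation} in Section \ref{loss}.

\subsection{The notion of solution}\label{notion}

We write $\Omega_{t,R}:=(0,t)\times\R^3\times Z_R$ and $g^{\sharp}(t,x,y):=g(t,x+tv,y)$, and denote by $Q$ the right side of \eqref{ECF}. In the next definition and in Section \ref{apriori}, the kernels may also depend on $(t,x)$.

\begin{Defin}
A weak solution is a nonnegative $f\in C([0,\infty),L^1(\R^3\times Y))$ such that, for all $T,R>0$, $\av{Wf(t)}$ is bounded on $[0,T]$, the terms $Q_c^{\pm}(f,f)$ and $Q_f^{\pm}(f)$ belong to $L^1(\Omega_{T,R})$, and \eqref{ECF} holds in the sense of distributions.
\end{Defin}

Under these integrability conditions, the distributional, renormalized and mild formulations are equivalent (see \cite{DL} and \cite[Section 1.4]{Br}). The mild formulation reads
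\begin{equation}\label{mild}
f^{\sharp}(t,x,y)=f^0(x,y)+\int_0^tQ^{\sharp}(\tau,x,y)\,d\tau\qquad\mbox{for a.e. }(x,y).
\end{equation}

\section{\textit{A priori} estimates}\label{apriori}

In this section $f$ is a weak solution with initial datum $f^0$.

\subsection{Moments and number of mergers}

\begin{Lemma}\label{moments}
Assume that the four reaction terms are integrable on $(0,t)\times\R^3\times Y$. Let $\Phi(\tau,x,y)$ be bounded, measurable and absolutely continuous along almost every characteristic, and assume that $f\,\Tr\Phi$ is integrable or has a constant sign. Then
\begin{align*}
\av{\Phi f}(t)-\av{\Phi f}(0)=\int_0^t\av{f\,\Tr\Phi}d\tau
&+\frac12\int_0^t\!\iiint Af\fs(\Phi'-\Phi-\Phi^{\star})\,dy\,d\ys dx\,d\tau\\
&+\frac12\int_0^t\!\iiint Bf'(\Phi+\Phi^{\star}-\Phi')\,dy\,dy'dx\,d\tau.
\end{align*}
\end{Lemma}

\begin{pf}
By \eqref{mild}, $\partial_\tau(\Phi f)^{\sharp}=(f\,\Tr\Phi+\Phi Q)^{\sharp}$ for a.e. $(x,y)$. We integrate this identity. We then rewrite $\int\Phi Q\,dy$ by means of \eqref{sym} and the measure preserving change of variables $(y,\ys)\mapsto(y,y+\ys)$.
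\end{pf}

The next bound is the reason why renormalization can be avoided.

\begin{Lemma}\label{mergers}
For all $t,R>0$,
$$\int_{\Omega_{t,R}}Q_c^-(f,f)\leq2\av{f^0}+2\int_{\Omega_{t,R}}Q_f^+(f).$$
\end{Lemma}

\begin{pf}
By \eqref{hereditary},
$$\int_{Z_R}Q_c^+\,dy\leq\frac12\iint_{Z_R^2}Af\fs\,dy\,d\ys\leq\frac12\int_{Z_R}Q_c^-\,dy.$$
It remains to integrate \eqref{mild} over $\R^3\times Z_R$.
\end{pf}

\subsection{Estimates on level sets}

For integers $M\geq1$ we set
$$\theta_M(y):=M\,\one_{\{m>1/M\}},\qquad\chi_M:=\one_{\{f>\theta_M\}}.$$
Very light particles are thus counted as concentrated. For fixed $t$ and $R$, define
\begin{align*}
U(M)&:=\iint_{\R^3\times Z_R}(f(t)-\theta_M)_+\,dx\,dy,\qquad D(M):=\int_{\Omega_{t,R}}\chi_M\,Q_c^-(f,f),\\
P(M)&:=\frac12\int_0^t\!\int_{\R^3}\iint_{Z_R^2}Af\fs\chi_M\chi_M^{\star}\,dy\,d\ys dx\,d\tau.
\end{align*}
These quantities are finite and nonincreasing in $M$. We also need the linear operator
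$$\widetilde Lg(y):=\int_{z<y}A(z,y-z)g(z)\,dz.$$

\begin{Lemma}\label{levels}
For $1\leq K\leq M$,
\begin{equation}\label{level1}
U(M)+D(M)\leq\av{(f^0-\theta_M)_+}+\int_{\Omega_{t,R}}\chi_M\big(Q_c^+(f,f)+Q_f^+(f)\big),
\end{equation}
and
\begin{equation}\label{level2}
\begin{split}
U(M)+P(M)+D(M)\leq{}&D(K)+\av{(f^0-\theta_M)_+}\\
&+\int_{\Omega_{t,R}}\chi_M\big(K\widetilde L(f\wedge\theta_K)+Q_f^+(f)\big).
\end{split}
\end{equation}
\end{Lemma}

\begin{pf}
As $\theta_M$ is constant along characteristics, \eqref{mild} gives $\partial_\tau(f^{\sharp}-\theta_M)_+=(\chi_MQ)^{\sharp}$. Integrating and dropping $Q_f^-$, we get \eqref{level1}.

Next, we split the pairs of merging particles in $Q_c^+$ according to
$$1=(1-\chi_K)(1-\chi_K^{\star})+\big(\chi_K+\chi_K^{\star}-\chi_K\chi_K^{\star}\big).$$
Both parts are nonnegative. Since $(1-\chi_K)f\leq f\wedge\theta_K\leq K$, the first part of $Q_c^+$ is pointwise at most $K\widetilde L(f\wedge\theta_K)$. By \eqref{hereditary} and the symmetry of $A$, the integral of the second part over $\Omega_{t,R}$ is at most
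$$\frac12\int_0^t\!\int_{\R^3}\iint_{Z_R^2}Af\fs\big(2\chi_K-\chi_K\chi_K^{\star}\big)\leq D(K)-P(K)\leq D(K)-P(M).$$
Inserting these two bounds in \eqref{level1} gives \eqref{level2}.
\end{pf}

\section{A stability result}\label{stab}

We consider kernels $A_n$, $B_n$ which satisfy \eqref{sym}, may depend on $(t,x)$, and are such that
\begin{gather}
0\leq A_n\leq A,\qquad0\leq B_n\leq B,\qquad A_n\to A\ \mbox{ and }\ B_n\to B\quad\mbox{a.e.},\label{app1}\\
\forall N\geq1,\qquad B(y',y)\leq NA(y,y')\ \Longrightarrow\ B_n(y',y)\leq NA_n(y,y').\label{app2}
\end{gather}
The choice $A_n=A$, $B_n=B$ is allowed.

\begin{Th}\label{stability}
Assume \eqref{sym}, \eqref{growth}, \eqref{log}, \eqref{app1} and \eqref{app2}. Let $f_n$ be weak solutions for the kernels $A_n$, $B_n$, with $f_n(0)\wto f^0$ weakly in $L^1(\R^3\times Y)$. Assume that for every $T>0$,
\begin{equation}\label{unif}
\sup_n\sup_{t\leq T}\av{Wf_n(t)}<\infty,\qquad\lim_{\rho\to\infty}\sup_n\sup_{t\leq T}\av{m\one_{\{|x|>\rho\}}f_n(t)}=0.
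\end{equation}
Then, along a subsequence, $f_n(t)\wto f(t)$ weakly in $L^1(\R^3\times Y)$ for all $t\geq0$, where $f$ is a weak solution of \eqref{ECF} with $f(0)=f^0$.
\end{Th}

We fix $T$, set $\Omega:=(0,T)\times\R^3\times Y$, and let $\Lambda>0$ be a bound for the first quantity in \eqref{unif}. The symbols $Q_{c,n}^{\pm}$, $Q_{f,n}^{\pm}$, $L_n$, $\chi_{n,M}$, $U_n$, $D_n$, $P_n$ refer to $f_n$ and its kernels. The operators $L$, $\widetilde L$ and $Q_f^+$ are those of $A$ and $B$. Lemma \ref{mergers} and \eqref{growth} give
\begin{equation}\label{Qbound}
\int_{\Omega_{T,R}}Q_{c,n}^-\leq C_R,
\end{equation}
with $C_R$ independent of $n$.

Below, compact means relatively compact. By the Dunford--Pettis theorem, a sequence is weakly compact in $L^1$ if and only if it is bounded, equi-integrable and tight. This property passes to dominated sequences. It also holds for a sequence which, for each $\eps>0$, is eventually within distance $\eps$ of a weakly compact one.

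\subsection{Weak compactness of $(f_n)$}

If $h\prec W$, then
\begin{equation}\label{tail}
\lim_{S\to\infty}\big\|\one_{\{W>S\}}\,h/W\big\|_{\infty}=0.
\end{equation}

\begin{Lemma}\label{weakop}
Let $k$ be measurable on $Z_R\times Y$ with $\int_{Z_R}|k(y,\cdot)|\,dy\prec W$, and set $\mathcal Kg(y):=\int_Yk(y,z)g(z)\,dz$. If $(g_n)$ is weakly compact in $L^1(\Omega)$ and $(Wg_n)$ is bounded in $L^1(\Omega)$, then $(\mathcal Kg_n)$ is weakly compact in $L^1(\Omega_{T,R})$. This applies to $\mathcal K=L$, $\widetilde L$ and $Q_f^+$.
\end{Lemma}

\begin{pf}
The kernel $k\one_{\{W(z)\leq S\}}$ defines a bounded operator from $L^1(\Omega)$ to $L^1(\Omega_{T,R})$, which preserves weak compactness. By \eqref{tail}, the remainder tends to zero in norm as $S\to\infty$, uniformly in $n$. For the three operators in the statement, $\int_{Z_R}|k|\,dy$ is bounded by $a_R$, $a_R$ and $b_R$ respectively.
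\end{pf}

We record two more facts. First, for fixed $K$, the sequence $(f_n\wedge\theta_K)$ is weakly compact in $L^1(\Omega)$. Indeed, it is bounded by $K$, by $f_n$ and by $Kmf_n$, so it is equi-integrable, and tight by \eqref{unif}.

Second, for every bounded measurable set $G\subset\Omega$,
$$|G\cap\{f_n>\theta_M\}|\leq T\Lambda/M+|G\cap\{m\leq1/M\}|.$$
Consequently,
\begin{equation}\label{small}
(g_n)\mbox{ weakly compact in }L^1(\Omega_{T,R})\quad\Longrightarrow\quad\lim_{M\to\infty}\sup_n\int_{\Omega_{T,R}}\chi_{n,M}|g_n|=0.
\end{equation}
The same argument at time zero gives
\begin{equation}\label{small0}
\lim_{M\to\infty}\sup_n\av{(f_n(0)-\theta_M)_+}=0.
\end{equation}

The number of concentrated particles at time $t$ is measured by
$$d(t):=\lim_{M\to\infty}\limsup_{n\to\infty}\av{(f_n(t)-\theta_M)_+}\in[0,\Lambda].$$
This is a measurable function of $t$. Let $\omega(u):=C_1u\,(1+\log(\Lambda/u))$, with $\omega(0)=0$. This function is continuous and increasing on $[0,\Lambda]$.

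\begin{Lemma}\label{frag}
For all $t\leq T$ and $R>0$,
$$\limsup_{M\to\infty}\limsup_{n\to\infty}\int_{\Omega_{t,R}}\chi_{n,M}\,Q_{f,n}^+\leq\int_0^t\omega(d(\tau))\,d\tau.$$
\end{Lemma}

\begin{pf}
Fix $S$, choose $N$ by \eqref{log}, and let $M\geq N$ and $J\geq1$. The pairs $(y',y)$ which are not counted in $\beta_N$ satisfy $m>1/N$ and, by \eqref{app2}, $B_n\leq NA_n$. Their contribution to $\chi_{n,M}Q_{f,n}^+$ is therefore at most
$$\chi_{n,M}\,\theta_N\,L_nf_n\leq\frac NM\,Q_{c,n}^-.$$
For the other pairs we use $B_n\leq B$ and, at the point $y'$, the inequality
$$f_n\leq f_n\wedge\theta_J+f_n\one_{\{W>S\}}+(f_n-\theta_J)_+\one_{\{W\leq S\}}.$$
With \eqref{Qbound} and \eqref{log}, this gives
\begin{align*}
\int_{\Omega_{t,R}}\chi_{n,M}Q_{f,n}^+\leq{}&\frac{NC_R}M+\int_{\Omega_{T,R}}\chi_{n,M}\,Q_f^+(f_n\wedge\theta_J)+T\Lambda\big\|\one_{\{W>S\}}b_R/W\big\|_{\infty}\\
&+C_1\int_0^t\av{(1+\log W)(f_n-\theta_J)_+}d\tau.
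\end{align*}
The first two terms tend to zero as $M\to\infty$, uniformly in $n$, by Lemma \ref{weakop} and \eqref{small}.

If $g\geq0$ and $\av{Wg}\leq\Lambda$, Jensen's inequality gives $\av{g\log W}\leq\av g\log(\Lambda/\av g)$. So the last term is at most $\int_0^t\omega(\av{(f_n-\theta_J)_+})\,d\tau$, and this integrand is bounded. We let $n\to\infty$ using Fatou's lemma, then $M\to\infty$, then $J\to\infty$, and finally $S\to\infty$ using \eqref{tail}.
\end{pf}

We come to the central step of the proof.

\begin{Prop}\label{key}
The sequence $(f_n)$ is weakly compact in $L^1(\Omega)$. Moreover, for all $t\leq T$ and $R>0$,
\begin{equation}\label{Pzero}
\lim_{M\to\infty}\limsup_{n\to\infty}P_n(M)=0.
\end{equation}
\end{Prop}

\begin{pf}
Fix $t$ and $R$, and set
$$X_n(M):=U_n(M)+P_n(M),\qquad X:=\lim_{M\to\infty}\limsup_{n\to\infty}X_n(M).$$
The number $X$ is finite by \eqref{Qbound}. Choose an increasing sequence $(n_j)$ with $X_{n_j}(j)\geq X-1/j$. Since $X_n$ is nonincreasing, $\liminf_jX_{n_j}(M)\geq X$ for every $M$. By \eqref{Qbound}, we may assume after a further extraction that $D_{n_j}(M)$ has a limit $\overline D(M)\in[0,C_R]$ for every $M$. The sequence $\overline D(M)$ is nonincreasing, so it has a finite limit $\overline D(\infty)$.

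We write \eqref{level2} for $f_{n_j}$, bounding $A_{n_j}$ by $A$ in the term with $\widetilde L$. We let $j\to\infty$ and then $M\to\infty$, with $K$ fixed. The initial term disappears by \eqref{small0}. The term with $\widetilde L(f_n\wedge\theta_K)$ disappears by Lemma \ref{weakop} and \eqref{small}. By Lemma \ref{frag}, what remains is
$$X+\overline D(\infty)\leq\overline D(K)+\int_0^t\omega(d(\tau))\,d\tau.$$
Letting $K\to\infty$, we obtain
\begin{equation}\label{Xbound}
X\leq\int_0^t\omega(d(\tau))\,d\tau.
\end{equation}

Now $d(t)\leq X+\Lambda/R$, because $W>R$ outside $Z_R$. As $R$ is arbitrary, $d(t)\leq\int_0^t\omega(d(\tau))\,d\tau$ for all $t\leq T$. Since $\int_0^{\Lambda}du/\omega(u)=\infty$, Osgood's lemma gives $d=0$. Then \eqref{Xbound} gives $X=0$, which proves \eqref{Pzero}.

Finally, Fatou's lemma shows that $\limsup_n\|f_n-f_n\wedge\theta_M\|_{L^1(\Omega)}\to0$ as $M\to\infty$. Hence $(f_n)$ is weakly compact.
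\end{pf}

After a diagonal extraction, we may assume that $f_n\wto f$ weakly in $L^1(\Omega)$ for every $T$. Then $f\geq0$ and $\int_\Omega Wf\leq T\Lambda$.

\subsection{Weak compactness of the reaction terms}

\begin{Lemma}\label{reaction}
The four sequences $(Q_{c,n}^{\pm})$ and $(Q_{f,n}^{\pm})$ are weakly compact in $L^1(\Omega_{T,R})$ for all $R>0$.
\end{Lemma}

\begin{pf}
We take $t=T$ in the definitions of $D_n$ and $P_n$. We have $Q_{f,n}^+\leq Q_f^+(f_n)$, and $Q_{f,n}^-\leq b_Rf_n$ on $Z_R$ by \eqref{hereditary}. The fragmentation terms are thus covered by Proposition \ref{key}, Lemma \ref{weakop} and \eqref{tail}.

For every $K$,
$$f_nf_n^{\star}\leq K(f_n+f_n^{\star})+f_nf_n^{\star}\chi_{n,K}\chi_{n,K}^{\star}.$$
So $Q_{c,n}^+$ is bounded by $K\widetilde Lf_n$ plus a function whose norm in $L^1(\Omega_{T,R})$ is at most $P_n(K)$. By Lemma \ref{weakop} and \eqref{Pzero}, $(Q_{c,n}^+)$ is weakly compact.

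It now follows from \eqref{level1}, \eqref{small} and \eqref{small0} that $\sup_nD_n(M)\to0$ as $M\to\infty$. Since $Q_{c,n}^-\leq MLf_n+\chi_{n,M}Q_{c,n}^-$, the sequence $(Q_{c,n}^-)$ is weakly compact too.
\end{pf}

\subsection{Strong compactness of $y$-averages}

We use the $L^1$ averaging lemma of \cite{GLPS,DL} (see also \cite[Section 5.3]{CIP}) in the following form. \textit{If $(g_n)$ and $(h_n)$ are weakly compact in $L^1((0,T)\times\R^3_x\times\R^3_v)$ and $\partial_tg_n+v\cdot\nabla_xg_n=h_n$ in the sense of distributions, then $(\int g_n\,dv)$ is strongly compact in $L^1((0,T)\times\R^3)$.}

\begin{Lemma}\label{strongop}
Let $k$ be as in Lemma \ref{weakop}, and let $k_n(t,x,y,z)\to k(y,z)$ a.e., with $|k_n|\leq|k|$. Then
$$\int_Yk_n(t,x,y,z)f_n(t,x,z)\,dz\longrightarrow\mathcal Kf\qquad\mbox{strongly in }L^1(\Omega_{T,R}).$$
\end{Lemma}

\begin{pf}
By \eqref{tail}, we may assume that $k(y,z)=0$ when $W(z)>S$. Then $z\mapsto k(\cdot,z)$ is an essentially bounded measurable map with values in $L^1(Z_R)$, which vanishes outside $Z_S$.

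The functions $\eta_n:=\int_{Z_R}|k_n-k|\,dy$ are uniformly bounded and tend to zero a.e. Egorov's theorem and the weak compactness of $(f_n)$ give $\int_\Omega\eta_nf_n\to0$. So we may assume that $k_n=k$. The map $z\mapsto k(\cdot,z)$ is an a.e. limit of uniformly bounded simple maps. By the same argument, the error made in this approximation tends to zero uniformly in $n$. It is therefore enough to show that, for every measurable $E\subset Z_S$,
$$\int_Ef_n\,dz\longrightarrow\int_Ef\,dz\qquad\mbox{strongly in }L^1((0,T)\times\R^3).$$

Set
$$g_n(t,x,v):=\int_0^\infty\!\!\int_0^\infty(\one_Ef_n)(t,x,m,mv,e)\,m^3\,dm\,de,$$
and define $h_n$ in the same way from $\Tr f_n$. This operation is bounded in $L^1$ and commutes with free transport. By Proposition \ref{key} and Lemma \ref{reaction}, the averaging lemma applies. Since $\int g_n\,dv=\int_Ef_n\,dz$, whose weak limit is $\int_Ef\,dz$, the proof is complete.
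\end{pf}

\subsection{Passing to the limit}

\begin{pf}[End of the proof of Theorem \ref{stability}]
We identify the weak limits in $L^1(\Omega_{T,R})$ of the four reaction terms. Lemma \ref{strongop} gives $Q_{f,n}^+\to Q_f^+(f)$. On $Z_R$, the total rates $\int B_n(\cdot,y)\,dy$ converge a.e. to $B_1$ and are bounded by $b_R$. So \eqref{tail} and Egorov's theorem give $Q_{f,n}^-\wto Q_f^-(f)$.

For the quadratic terms we use the following fact: if $\ell_n\to\ell$ in $L^1(\Omega_{T,R})$ and $(f_n\ell_n)$ is weakly compact, then $f_n\ell_n\wto f\ell$. To see this, take any subsequence along which $f_n\ell_n$ converges weakly and $\ell_n\to\ell$ a.e. The weak limit equals $f\ell$ on each set where $\ell$ is bounded and $\ell_n\to\ell$ uniformly. By Egorov's theorem, countably many such sets cover $\Omega_{T,R}$ up to a null set.

By Lemmas \ref{reaction} and \ref{strongop}, this applies to $\ell_n=L_nf_n$, and gives $Q_{c,n}^-\wto Q_c^-(f,f)$. In particular $Q_c^-(f,f)$, and hence $Q_c^+(f,f)$, belongs to $L^1(\Omega_{T,R})$.

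Now let $\psi(t,x)$ and $\varphi(y)$ be bounded, with $\varphi=0$ outside $Z_R$. By \eqref{hereditary},
$$\int_{\Omega_{T,R}}\psi\varphi\,Q_{c,n}^+=\frac12\int_{\Omega_{T,R}}\psi f_n\ell_n,\qquad\ell_n(y):=\int_YA_n(y,z)\varphi(y+z)f_n(z)\,dz.$$
The sequence $(\ell_n)$ converges strongly by Lemma \ref{strongop}, and $|f_n\ell_n|\leq\|\varphi\|_\infty Q_{c,n}^-$. So these integrals converge to $\int\psi\varphi\,Q_c^+(f,f)$. Together with Lemma \ref{reaction}, this proves that $Q_{c,n}^+\wto Q_c^+(f,f)$.

We can now pass to the limit in \eqref{mild}. For every $t\leq T$, the sequence $f_n^{\sharp}(t)$ converges weakly in $L^1(\R^3\times Z_R)$ to $f^0+\int_0^tQ^{\sharp}d\tau$. This defines a representative of $f$ which satisfies \eqref{mild}. It belongs to $C([0,T],L^1(\R^3\times Z_R))$ for all $R$, and $\av{Wf(t)}\leq\Lambda$. The integrals of $f_n(t)$ and $f(t)$ outside $\R^3\times Z_R$ are at most $\Lambda/R$. Hence both the continuity and the weak convergence hold in $L^1(\R^3\times Y)$.
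\end{pf}

\section{Construction of solutions}\label{construction}

\subsection{The approximate problem}

\begin{pf}[Proof of Theorem \ref{existence}]
We truncate the kernels and, as in \cite{DL}, damp the reaction where the spatial density is large. We look for a solution $f_n$, with datum $f^0$, for the kernels
$$A_n:=\nu_n\,(A\wedge n),\qquad B_n:=\nu_n\,(B\wedge n)\one_{\{W(y')\leq n\}},\qquad\nu_n:=\Big(1+\frac1n\int_Y|f_n|\,dy\Big)^{-1}.$$
Both kernels carry the same factor $\nu_n$, so that \eqref{app2} holds.

Without this factor, the truncated coagulation operator is a bounded quadratic map on $L^1(Y)$, and the truncated fragmentation operator is a bounded linear map. With it, the right side $F_n$ of the equation is globally Lipschitz on $L^1(Y)$ and vanishes at zero. It is thus globally Lipschitz on $L^1(\R^3\times Y)$. Moreover $F_n(g)+c_ng\geq0$ for $g\geq0$, where $c_n:=n^2+n|Z_n|$. Picard iteration in
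$$(\Tr+c_n)f_n=F_n(f_n)+c_nf_n$$
gives a unique global mild solution $f_n\in C([0,\infty),L^1(\R^3\times Y))$, which is nonnegative. Its reaction terms are integrable on $(0,T)\times\R^3\times Y$, so Lemma \ref{moments} applies.

Let $k\geq n$. The function $\Phi=W\wedge k$ is subadditive. Where $B_n\neq0$ we have $\Phi'=W'$, hence $\Phi+\Phi^{\star}-\Phi'\leq W+W^{\star}-W'$. By \eqref{weight},
$$\av{\Phi f_n(t)}\leq\av{Wf^0}+\frac{C_0}2\int_0^t\av{\Phi f_n}d\tau.$$
Gronwall's lemma and the limit $k\to\infty$ give the first bound in \eqref{bounds} for $f_n$. The functions $m\wedge k$ and $\E\wedge k$ are subadditive, and additive where $B_n\neq0$. They give the other two bounds.

Next, take $\Phi=(m\wedge k)\min(1,|x|/\rho)$, for which $|\Tr\Phi|\leq|p|/\rho\leq W/\rho$. We find
$$\av{m\one_{\{|x|>\rho\}}f_n(t)}\leq\av{m\min(1,|x|/\rho)f^0}+\frac1\rho\int_0^t\av{Wf_n}d\tau.$$
Thus \eqref{unif} holds. Finally $0\leq1-\nu_n\leq n^{-1}\int f_n\,dy$, so $\nu_n\to1$ a.e. along a subsequence, and \eqref{app1} holds.

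Theorem \ref{stability} provides a weak solution, and \eqref{bounds} passes to the weak limit. If $A$, $B$, $W$ and $f^0$ are rotation invariant, so is $f_n$ by uniqueness, and so is $f$.
\end{pf}

\subsection{Singular kernels}

\begin{pf}[Proof of Corollary \ref{physical}]
We claim that in the three cases there is $q<1$ such that
\begin{equation}\label{aR}
a_R\leq C_R(1+w^q+V).
\end{equation}
On $Z_R$ we have $|p|\leq\sqrt{2Rm}$, so $m^{-1}$ and $|v|$ are integrable on $Z_R$. This gives \eqref{aR} for \eqref{brown}. For \eqref{hard} it gives $a_R\leq C_R(1+m^{2\alpha})(1+|v|)$, and we note that $m^{2\alpha}|v|\leq\sqrt2\,w^{\max(2\alpha,1/2)}$ when $m\geq1$. For \eqref{stellar} we use that, for $m\leq R$ and all $\vs$,
$$\int_{|p|\leq\sqrt{2Rm}}|v-\vs|^{\gamma}dp\leq m^3\int_{|v|\leq\sqrt{2R/m}}|v|^{\gamma}dv\leq C_R\,m^{3/2}.$$

Since $|v|\leq\eps w+(2\eps m)^{-1}$ for all $\eps>0$, we have $V\prec W_0+m^{-2}$ in each case. This proves the first assertion.

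For the second, the de la Vall\'ee Poussin lemma gives a nondecreasing $\Psi\geq0$ with $\Psi(u)/u\to\infty$ and $\av{\Psi(V)f^0}<\infty$. As $V'\leq\max(V,V^{\star})$, the weight $W=W_0+\Psi(V)$ is subadditive. By \eqref{aR}, $a_R\prec W$, and Theorem \ref{existence} applies.
\end{pf}

\subsection{The role of the logarithm}

\begin{Prop}\label{sharp}
For every $\eps>0$, Theorem \ref{stability} becomes false if $1+\log W$ is replaced by $(1+\log W)^{1+\eps}$ in \eqref{log}.
\end{Prop}

\begin{pf}
Take $W=W_0$ and $A=0$. Let $B(y',\cdot)$ be constant on $\{y<y'\}$, with total rate $B_1(y')=(\log(2+m'))^{1+\eps}$. Then \eqref{sym}, \eqref{growth} and the modified condition hold. For fixed $m=sm'$, the section of $\{y<y'\}$ has volume $c\,(m's(1-s))^{3/2}e'^{5/2}$. So the mass fraction $s$ of a fragment has a law $\pi(ds)$ proportional to $(s(1-s))^{3/2}ds$, whatever $y'$.

Let $f_n(0)$ have unit mass and be supported in $\{n\leq m\leq2n,\ |v|\leq1,\ e\leq1/n,\ |x|\leq1\}$. Then $f_n(0)\to0$ in $L^1$. The equation is linear, with a bounded fragmentation operator on $Z_{4n}$. Its solution $f_n$ supported in that set conserves mass, and satisfies \eqref{unif} by the estimates in the proof of Theorem \ref{existence}. It vanishes for $e>1/n$, since a fragment has less internal energy than its parent.

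Let $\psi(m):=(\log(2+m))^{-\eps}$ and $u_n:=\av{m\psi f_n}$. For $m\geq1$ and $s\leq1/2$, the mean value theorem gives $B_1(y)(\psi(sm)-\psi(m))\geq\eps/6$. By Lemma \ref{moments},
$$\frac{du_n}{dt}=\av{mf_nB_1\int_0^1s\big(\psi(sm)-\psi(m)\big)\pi(ds)}\geq c\av{m\one_{\{m\geq1\}}f_n}\geq c\Big(1-\frac{u_n}{\psi(1)}\Big).$$
Hence $u_n(1)\geq c'$, with $c'>0$ independent of $n$. Choosing $S$ with $\psi(S)\leq c'/2$, we get $S\psi(0)\av{f_n(1)}\geq c'/2$. As $f_n(1)$ is supported in $\{e\leq1/n\}$, it has no weakly convergent subsequence in $L^1$.
\end{pf}

\section{Loss of mass}\label{loss}

We work under the hypotheses of Theorem \ref{gelation}. Constants $C$ depend only on $\kappa$ and $\lambda$. For $x\neq0$, set
$$r:=|x|,\qquad v_r:=\frac{v\cdot x}r,\qquad v_\perp:=v-v_r\frac xr,\qquad\ell:=x\times p.$$
Then $|\ell|=mr|v_\perp|$. Almost every characteristic avoids the origin, and along it
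$$\Tr\ell=0,\qquad\Tr v_r=\frac{|v_\perp|^2}r.$$
Initially the particles move inwards at almost unit speed, whereas at time $2$ they can no longer do so. Only the centrifugal term $|v_\perp|^2/r$ can produce the required radial momentum. We will show that its total effect is small, because mergers average out the angular momentum. The multiplier $v_r$ is the kinetic form of the Morawetz multiplier; see \cite{LP}.

\subsection{Support and symmetry}

Since $B=0$, Lemma \ref{mergers} with $R\to\infty$ shows that $Q_c^{\pm}(f,f)$ are integrable on $(0,\infty)\times\R^3\times Y$. So Lemma \ref{moments} applies. Taking $\Phi=m\wedge k$ and letting $k\to\infty$, we see that the mass is nonincreasing.

The set
$$\Sigma:=\{(t,x,y):\ m\geq1,\ |v|\leq1,\ |x-tv|\leq1\}$$
is a union of characteristics. It is stable under mergers, because $v'$ is a convex combination of $v$ and $\vs$. So $1-\one_\Sigma$ is subadditive, and Lemma \ref{moments} shows that $f$ vanishes outside $\Sigma$. From now on, test functions are tacitly multiplied by $\one_\Sigma$, and inequalities are checked on $\Sigma$ only. Note that $|\ell|=m|(x-tv)\times v|\leq m$ on $\Sigma$.

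By averaging over $SO(3)$, we choose a representative of $f$ which is exactly rotation invariant. For $x\neq0$, let $y\mapsto\widetilde y$ be the half-turn of the momentum about the axis $\R x$. It changes $v_\perp$ into $-v_\perp$, and it preserves $m$, $v_r$, Lebesgue measure and $f(t,x,\cdot)$.

\subsection{An $L^2$ bound}

The following estimate adapts the one used in \cite{EMP} to prove gelation in the homogeneous case. For $j\geq0$, let
$$I_j:=\{y\in Y:\ 2^j\leq m<2^{j+1}\},\qquad\sigma_j(t,x):=\int_{I_j}m|v_\perp|f\,dy.$$

\begin{Lemma}\label{L2}
For all $j\geq0$,
$$\int_0^\infty\!\!\int_{\R^3}\sigma_j^2\,dx\,dt\leq\frac{8\mu}\kappa\,2^{j(1-\lambda)}.$$
\end{Lemma}

\begin{pf}
The function $\Phi=m\wedge2^j$ is subadditive, and $\Phi+\Phi^{\star}-\Phi'=2^j$ on $I_j^2$. By Lemma \ref{moments},
$$\int_0^\infty\!\!\int_{\R^3}\iint_{I_j^2}Af\fs\leq2^{1-j}\mu.$$
On $I_j^2$ we have $A\geq\kappa2^{j\lambda}|v-\vs|$ by \eqref{lower}. Moreover $|v-\vs|+|v-\widetilde{\vs}|\geq2|\vs_\perp|$ and $|v_\perp|\leq1$. Symmetrizing in $\ys$ by the half-turn, we obtain
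$$\iint_{I_j^2}Af\fs\,dy\,d\ys\geq\kappa2^{j\lambda}\Big(\int_{I_j}|v_\perp|f\,dy\Big)^2\geq\kappa2^{j\lambda-2j-2}\sigma_j^2,$$
and the lemma follows.
\end{pf}

\subsection{Control of the angular momentum}

We fix $\gamma$ with $0<\gamma<\min(1,2\lambda-1)$, depending only on $\lambda$.

\begin{Lemma}\label{angular}
We have
$$\int_0^\infty\av{\frac{|\ell|^2}{m^{\gamma}}\,\frac{|v_\perp|^2}r\,f}dt\leq C\eps^2\mu.$$
\end{Lemma}

\begin{pf}
Let $c:=1+2/\gamma$, and set
$$h:=m^{-\gamma}(c-v_r)\one_{\{m\leq k\}},\qquad\Phi:=|\ell|^2h.$$
The function $\Phi$ is nonnegative and bounded on $\Sigma$, and
$$\Tr\Phi=-\frac{|\ell|^2}{m^\gamma}\,\frac{|v_\perp|^2}r\,\one_{\{m\leq k\}}.$$

We first check that $h'\leq h$ in a merger. With $s:=\ms/m'$ we have $v_r'\geq v_r-2s$ and $(m/m')^\gamma=(1-s)^\gamma\leq1-\gamma s$. Since $\gamma(c-v_r)\geq2$,
$$(m/m')^\gamma(c-v_r')\leq(1-\gamma s)(c-v_r+2s)\leq c-v_r.$$
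Thus $h'\leq h$, and likewise $h'\leq h^{\star}$. As $\ell'=\ell+\ell^{\star}$, it follows that
$$\Phi'-\Phi-\Phi^{\star}\leq2h'\,\ell\cdot\ell^{\star}=2h'r^2m\ms\,v_\perp\cdot\vs_\perp.$$

The right side is bounded, and it changes sign when $\ys$ is replaced by $\widetilde{\ys}$, since $h'$ is unchanged. If $v_\perp\cdot\vs_\perp\geq0$, then $|v-\vs|\leq|v-\widetilde{\vs}|$, and so $A(y,\ys)\leq A(y,\widetilde{\ys})$. Pairing $\ys$ with $\widetilde{\ys}$, we obtain
$$\iint Af\fs(\Phi'-\Phi-\Phi^{\star})\,dy\,d\ys\leq0\qquad\mbox{for a.e. }(t,x).$$
Lemma \ref{moments} now gives $-\int_0^t\av{f\,\Tr\Phi}d\tau\leq\av{\Phi f^0}$. On the set \eqref{data} we have $|\ell|\leq m\eps$ and $1\leq m\leq2$, so $\av{\Phi f^0}\leq2(c+1)\eps^2\mu$. We let $k$ and $t$ tend to infinity.
\end{pf}

\subsection{The balance of radial momentum}

\begin{pf}[Proof of Theorem \ref{gelation}]
We first estimate the total centrifugal term
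$$G:=\int_0^2\av{\frac{m|v_\perp|^2}r\,f}dt.$$
Let $\delta>0$ and $\vartheta:=(1-\gamma)/2$. Our choice of $\gamma$ ensures that $\vartheta>1-\lambda$.

Where $r|v_\perp|\geq\delta m^{-\vartheta}$, we have $m\leq\delta^{-2}|\ell|^2m^{-\gamma}$. By Lemma \ref{angular}, this region contributes at most $C\mu\eps^2\delta^{-2}$ to $G$.

In the complementary region, for $y\in I_j$, we have $|v_\perp|\leq\min(1,\delta_j/r)$, where $\delta_j:=\delta2^{-j\vartheta}$. Moreover,
$$\int_{\R^3}\min\Big(\frac1r,\frac{\delta_j}{r^2}\Big)^2dx=8\pi\delta_j.$$
By the Cauchy--Schwarz inequality and Lemma \ref{L2}, this region contributes at most
$$\sum_{j\geq0}\int_0^2\!\!\int_{\R^3}\sigma_j\min\Big(\frac1r,\frac{\delta_j}{r^2}\Big)dx\,dt\leq C\sqrt{\mu\delta}\,\sum_{j\geq0}2^{j(1-\lambda-\vartheta)/2}\leq C\sqrt{\mu\delta}.$$
Taking $\delta=\eps^{4/5}$, we conclude that
\begin{equation}\label{G}
G\leq C\big(\mu+\sqrt\mu\,\big)\eps^{2/5}.
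\end{equation}

Now let $\Phi:=(m\wedge k)(1+v_r)$. It is the product of the nonnegative additive function $m(1+v_r)$ and of $\min(1,k/m)$, which does not increase in a merger. So $\Phi$ is subadditive. It is also bounded, and $0\leq\Tr\Phi\leq m|v_\perp|^2/r$. On the set \eqref{data} we have $1+v_r\leq\eps$. Lemma \ref{moments} and the limit $k\to\infty$ give
\begin{equation}\label{radial}
\av{m(1+v_r)f(2)}\leq\eps\mu+G.
\end{equation}

At time $2$, on $\Sigma$,
$$x\cdot v=(x-2v)\cdot v+2|v|^2\geq|v|\,(2|v|-1).$$
So either $|v|\geq1/2$ and $v_r\geq0$, or $|v|<1/2$ and $v_r>-1/2$. In both cases $1+v_r\geq1/2$. By \eqref{G} and \eqref{radial},
$$\av{mf(2)}\leq2(\eps\mu+G)\leq C\big(\mu+\sqrt\mu\,\big)\eps^{2/5}.$$
Since the mass is nonincreasing, the same bound holds for all $t\geq2$.
\end{pf}

\end{document}
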